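\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\beqs}{\begin{eqnarray}}
\newcommand{\eeqs}{\end{eqnarray}}

\begin{document}

\title{Ultraviolet Behavior and Electroweak Effects of Dynamically Generated
Fermion Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We determine the logarithmic factor, sign, and flavor structure of the $1/p^2$
falloff of dynamically generated quark and lepton masses. Masses within a
vectorial extended technicolor multiplet become equal at large Euclidean
momentum $p$. Masses in repulsive channels, including left-handed Majorana
neutrino masses, obey a superconvergence sum rule and must change sign. For a
top quark mass due to exchange of a vector boson of mass $M$, we show that
technicolor symmetries fix the gauge vertices needed for the $\rho$ parameter.
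The running of the mass lowers the top quark term in $\rho$ by a fraction
$a_\rho m_t^2/M^2$, where $a_\rho$, previously estimated to be of order unity,
grows as $\ln(M^2/m_t^2)$. We bound $a_\rho$ from above and below. For $M=4$
TeV it lies between roughly 9 and 24.

\end{abstract}

\maketitle

Why quarks and leptons have the masses that they do is still not understood.
The standard model (SM) trades each mass for a Yukawa coupling, and these
couplings span more than five orders of magnitude. An alternative is that the
masses are induced by condensates of a new gauge interaction, with the Higgs
boson a bound state. Such masses are soft, vanishing at large Euclidean
momentum $p$ \cite{ope,etc}. Christensen and Shrock \cite{cs} argued that in
asymptotically free theories the running mass of a fermion of generation $j$
falls as
\beq
m_{f_j}(p) \simeq m_{f_j}\frac{\Lambda_j^2}{p^2} \ , \qquad p \gg \Lambda_j \ ,
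\label{cslaw}
\eeq
where $\Lambda_j$ is the highest scale involved in producing that mass. They
dropped logarithms and left the neutrino case open. They also estimated that
softness lowers the $(t,b)$ contribution to the $\rho$ parameter by a fraction
$a_\rho m_t^2/\Lambda_3^2$, with an uncalculated $a_\rho \sim O(1)$. Earlier,
Blumhofer and Lindner \cite{bl} had written $\Delta\rho$ as an integral over
running masses, using undressed gauge vertices. Here we replace eq.
(\ref{cslaw}) by a complete leading asymptotic formula, which covers mixing and
neutrinos and shows that some running masses must change sign. We then derive
the dressed vertices and calculate $a_\rho$, which turns out to be an order of
magnitude larger than estimated.

Three conditions define our class of theories: (i) they are gauge theories of
massless fermions, without elementary scalars; (ii) electroweak symmetry is
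broken by fermion condensates, and the electroweak gauge bosons are treated as
external fields; (iii) the dynamical gauge interactions are asymptotically
free, and their Landau-gauge Green functions have an operator product expansion
(OPE). The interactions may be strong at the symmetry-breaking scales.

We treat an example first and the general case afterwards. In extended
technicolor (ETC) \cite{etc}, SM fermions share gauge multiplets with fermions
that carry a confining technicolor (TC) charge. Exchange of an ETC boson of
mass $M \simeq \Lambda_j$ gives, in Feynman gauge,
\beq
m(p) = 2g^2 N_{TC} \int \frac{d^4k}{(2\pi)^4}\,
\frac{\sigma_{TC}(k)}{(p-k)^2+M^2} \ ,
\label{kernel}
\eeq
where $\sigma_{TC}=\Sigma_{TC}/(k^2+\Sigma_{TC}^2)$ is the chirality-flipping
part of the technifermion propagator. This is the integral used in Ref.
\cite{cs}. We assume only that it converges and that $\sigma_{TC}\ge 0$
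\cite{pos}. Put $x=p^2/M^2$ and $m(p)=m_0h(x)$, with $h(0)=1$ and slope
$a_{sp}=-h'(0)$. Then for all $x \ge 0$,
\beq
0< -h' \le \frac{h}{1+x} \ , \qquad
\frac{1}{1+x} \le h \le 1-\frac{a_{sp}\,x}{1+x} \ .
\label{hbounds}
\eeq

To prove this, let $y=k^2/M^2$ and $A=1+x+y$. The angular average of
$M^2/[(p-k)^2+M^2]$ is $K=2/(A+\sqrt{A^2-4xy})$. Hence
$h=\langle(1+y)K\rangle$, where the average has a normalized weight
proportional to $\sigma_{TC}\,y\,dy/(1+y)$. With $u=xK$ and $z=yK$, the
quadratic equation for $K$ reads $(1-u)(1-z)=K$. Since $K>0$, both $u$ and $z$
stay in $[0,1)$. Differentiating this equation gives
\beqs
-(1+x)\,\partial_x \ln K &=& \frac{(1-z)(1-z+uz)}{1-uz} \nonumber\\
&=& 1-\frac{z(2-z)(1-u)}{1-uz} \ ,
\label{dk}
\eeqs
which lies in $(0,1]$. This proves the bounds on $h'$ and, on integration, the
lower bound on $h$. At $x=0$ it gives $a_{sp}=\langle(1+y)^{-2}\rangle$. The
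quadratic equation can also be written $1-(1+y)K=xK(1-z)$. Here
$K\ge 1/A\ge[(1+x)(1+y)]^{-1}$, while $K\le 1/(1+y)$ implies
$1-z\ge 1/(1+y)$. Averaging yields the upper bound on $h$.

The mass (\ref{kernel}) therefore never falls faster than $1/p^2$. The two
bounds on $h$ meet at $a_{sp}=1$, which is approached when the condensate is
concentrated at $k\ll M$, as in QCD-like TC. Walking \cite{wtc} lowers
$a_{sp}$, but by a limited amount. Suppose that $k^3\sigma_{TC}$ does not
increase for $k>k_0$, which includes the walking behavior
$\sigma_{TC}\propto 1/k^3$. Chebyshev's integral inequality in the variable
$r=k/M$ then gives, up to $O(k_0/M)$,
\beq
a_{sp} \ge \frac{\int_0^\infty dr\,(1+r^2)^{-3}}
{\int_0^\infty dr\,(1+r^2)^{-1}} = \frac38 \ .
\label{aspmin}
\eeq

We now drop the single-exchange approximation and consider any theory obeying
(i)--(iii), at $p$ above all of its breaking scales. Let $f_L$ and $f_R$ be
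complete gauge multiplets, in representations $R_L$ and $R_R$. For a Majorana
mass, $f_R=(f_L)^c$. Let the matrix $\sigma(p)$ be the propagator
$\langle f_L\bar f_R\rangle$. The fermion fields have no one-loop anomalous
dimension in Landau gauge, so they can be normalized such that
${\cal M}(p)=p^2\sigma(p)$ is the running mass matrix at large $p$. Constant
gauge transformations remain a symmetry of the gauge-fixed action. The vacuum
may break this symmetry, but the OPE coefficients respect it. We therefore
decompose $\sigma$ into its irreducible components $\sigma_R$ in
$R_L\otimes\bar R_R$.

The fermion number of each multiplet is conserved in perturbation theory, so
each operator in the OPE of $\sigma$ contains $f_L$ and $\bar f_R$. The lowest
Lorentz scalar is $\bar f_Rf_L$, and the next ones have dimension five
\cite{inst}. Let $C(\mu)$ be the renormalized value of $\sigma$ at zero
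separation. Its coefficient follows from one-boson exchange with loop momentum
$k\ll p$. Since
$\gamma_\mu\gamma_\nu(\delta_{\mu\nu}-p_\mu p_\nu/p^2)=3$, this graph gives
$\sigma=3g^2T_L^aCT_R^a/p^4$. The same graph at $k\gg p$ gives the anomalous
dimension of $C$. Thus, up to power corrections,
\beqs
p^4\sigma_R(p) &=& 16\pi^2\,[\gamma_R(p)+O(\alpha^2)]\,C_R(p) \ ,
\label{ope1}\\
\frac{dC_R}{d\ln\mu^2} &=& [\gamma_R(\mu)+O(\alpha^2)]\,C_R \ ,
\label{ope2}
\eeqs
where
\beq
\gamma_R=\frac{3\alpha\,\Delta C_2}{8\pi} \ , \quad
\Delta C_2=C_2(R_L)+C_2(R_R)-C_2(R) \ .
\eeq
For a product group, $\gamma_R$ is summed over the factors. So far this is the
QCD argument of Lane and Politzer \cite{ope}, with the channel-dependent
Casimir factor of Ref. \cite{mac}.

The unknown $C_R$ can be traded for an integral of the propagator over all
lower momenta,
\beq
I_R(p)=\int_0^{p^2}ds\,s\,\sigma_R(s) \ .
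\eeq
At small separation $r$, the position-space OPE gives
$\tilde\sigma_R(r)=C_R(1/r)[1+O(\alpha)]$. On the other hand,
$16\pi^2\tilde\sigma_R(r)-I_R(1/r)$ is the integral of $s\,\sigma_R(s)$ with
weight $2J_1(\sqrt{s}\,r)/(\sqrt{s}\,r)-\theta(1-sr^2)$. This weight is
$O(sr^2)$ at small $s$ and $O((sr^2)^{-3/4})$ at large $s$. Nonperturbative
momenta thus contribute only a power correction, and by eq. (\ref{ope1}) the
others contribute $O(\alpha C_R)$. Hence $I_R=16\pi^2C_R[1+O(\alpha)]$, with no
additive constant, and
\beq
{\cal M}_R(p)=\frac{\gamma_R(p)+O(\alpha^2)}{p^2}\,I_R(p) \ .
\label{master}
\eeq
Inserting $\alpha\simeq 4\pi/(bL)$, where $L=\ln(p^2/\mu_0^2)$ and $b>0$ is the
one-loop beta function coefficient, and solving eq. (\ref{ope2}), we obtain
\beq
I_R\simeq\hat I_R\,L^{d_R} \ , \qquad
{\cal M}_R(p)\simeq d_R\,\hat I_R\,\frac{L^{d_R-1}}{p^2} \ ,
\label{asym}
\eeq
where $d_R=\sum 3\Delta C_2/(2b)$ and $\hat I_R$ is a constant. For
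$d_R\neq0$ the relative corrections are $O(\ln L/L)$. Eqs. (\ref{master}) and
(\ref{asym}) replace eq. (\ref{cslaw}). They have two consequences.

First, let $f_L$ and $f_R$ both be fundamentals of SU($N$)$_{ETC}$. The singlet
and adjoint channels have $\Delta C_2=(N^2-1)/N$ and $-1/N$, so the leading ETC
term in eq. (\ref{master}) is
\beq
{\cal M}(p)=\frac{3\alpha}{8\pi p^2}
\Bigl[\,({\rm tr}\,I)\,{\bf 1}-\frac{I}{N}\,\Bigr] \ .
\eeq
For quarks, gluon exchange adds $\alpha_sI/(\pi p^2)$, which raises both
exponents equally. Provided that the ETC-invariant condensate is nonzero, it
dominates, and
\beq
\frac{{\cal M}_{jk}(p)}{\Sigma_{TC}(p)}=\delta_{jk}+O\bigl(L^{-3N/(2b)}\bigr)\ .
\label{univ}
\eeq
Eq. (\ref{cslaw}) already suggests roughly equal tails when
$m_{f_j}\propto\Lambda_j^{-2}$. Eq. (\ref{univ}) shows that the equality
becomes exact, includes the technifermion, and removes all mixing, whatever the
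pattern of ETC breaking. In the SU(5) model of Ref. \cite{aps}, where $b=31/3$,
the ratios of the $u$, $c$, $t$, and techni-$U$ running masses approach unity
with corrections $O(L^{-45/62})$.

Second, if a channel is repulsive, $d_R<0$, then $I_R\to0$ and
\beq
\int_0^\infty ds\,s\,\sigma_R(s)=0 \ .
\label{sumrule}
\eeq
This holds whether or not $\hat I_R$ vanishes. It applies to neutrinos. Let the
lepton doublets be fundamentals or antifundamentals of SU($N$)$_{ETC}$, as in
Refs. \cite{aps,as}. Fermi statistics makes
$\langle\nu_L^j\nu_L^k\rangle$ symmetric in $j$ and $k$, so it lies entirely in
the symmetric tensor channel, with
\beq
d_R=-\frac{3(N-1)}{2Nb}<0 \ .
\eeq
Every entry therefore obeys eq. (\ref{sumrule}), regardless of mixing angles or
seesaw scales. In the model of Ref. \cite{aps} its tail is proportional to
$L^{-173/155}/p^2$. The same sum rule and exponent apply to the symmetric part
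of the charged lepton mass matrix, including its diagonal entries, when $e_L$
and $e_R$ are in conjugate representations, as they are in that model.

Choose the phase of any such entry so that it is positive at some low momentum.
By eq. (\ref{sumrule}), its real part must be negative elsewhere. In these
channels, then, a running mass cannot keep the sign of its low-energy value, as
the mass (\ref{kernel}) does. The sign change is not postponed to exponentially
large momenta. Wherever eq. (\ref{master}) is accurate, ${\cal M}_R(p)$ is
opposite in sign to the integral over lower momenta, so a sign change has
already occurred.

Eq. (\ref{sumrule}) has no counterpart for the constituent quark mass in QCD,
where the channel is attractive and the same integral gives the quark
condensate. It also differs from the superconvergence relations of Ref.
\cite{ox}, which constrain the discontinuity of the quark propagator at
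timelike momenta. Like other statements about off-shell masses, eqs.
(\ref{master})--(\ref{sumrule}) refer to a definite gauge, here Landau gauge.

We turn to precision electroweak data and calculate the quantity estimated in
Ref. \cite{cs}. This is the $(t,b)$ loop contribution to $\Delta\rho$, with the
top quark mass given by ETC exchange; we set $m_b=0$. The difficulty is that the
$W$ and $Z$ also couple to the technifermion inside the self-energy. Ward
identities do not fix these vertices, which have been either omitted \cite{bl}
or supplied by a prescription \cite{ps,wl}. For $\Delta\rho$ they can be found
without solving TC. We take the ETC boson to be electroweak neutral, with a
propagator proportional to $\delta_{\mu\nu}$, as in eq. (\ref{kernel}). We
assume that TC has the chiral symmetry SU(2)$_L\times$SU(2)$_R$ and that its
vacuum preserves SU(2)$_V$, $C$, and $P$. TC interactions are kept to all orders
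within each self-energy and neglected between different ones.

Couple the doublets $q_L=(t,b)_L$ and $Q_L=(U,D)_L$ to a constant field
$w_\mu\tau_a$. To second order the vacuum energy density changes by
$E_a=v_a^2w^2/2$, and
\beq
\Delta\rho=\frac{2(E_1-E_3)}{v^2w^2} \ , \qquad v=246\ {\rm GeV} \ .
\eeq
The self-energy joining $q_L(r_1)$ to $t_R(r_2)$ is the boson propagator times
$\gamma_\mu\langle Q_L(r_1)\bar U_R(r_2)\rangle\gamma_\mu$. The chiralities
allow only the Dirac structures $1$ and $[\gamma_\alpha,\gamma_\beta]$ in the
expectation value. Since $\gamma_\mu[\gamma_\alpha,\gamma_\beta]\gamma_\mu=0$,
the self-energy is a Dirac scalar. By SU(2)$_V$, the matrix
$\langle Q_L\bar Q_R\rangle$ is diagonal in the eigenbasis of $\tau_a$. The
corresponding self-energies are $F(p,\pm w)$, with the same function $F$ for
$a=1$ and $a=3$.

Now split the field into vector and axial parts, each of strength $w/2$. The
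vector part is a pure gauge of an unbroken symmetry, and it only shifts $p$ to
$k=p\pm w/2$. The axial part is even under $C$, which interchanges $r_1$ and
$r_2$ \cite{da}. Hence $F$ is even in $k$ at fixed $w$ and has no term linear in
$k\cdot w$:
\beq
F(p,w)=m(p+w/2)+O(w^2) \ .
\label{vertex}
\eeq
By parity, the conjugate self-energy is given by the same function. The
$O(w^2)$ term is unknown, but it will cancel.

Integrating out $q_L$ gives $t_R$ the inverse propagator
$i\gamma\cdot(p+X_a)$. Because $t_L$ is an eigenvector of $\tau_3$ and an equal
mixture of the two eigenvectors of $\tau_1$,
\beqs
&& X_3=Y(w) \ , \qquad X_1=\tfrac12[Y(w)+Y(-w)] \ , \nonumber\\
&& Y(w)=F(p,w)^2\,\frac{p+w}{(p+w)^2} \ .
\eeqs
The free $q_L$ determinant is the same for both values of $a$. The rest of the
vacuum energy is $-N_c\int d^4p\,(2\pi)^{-4}\ln(p+X_a)^2$. Expand
$Y=Y_0+Y_1+Y_2+\cdots$ in powers of $w$. The term $Y_2$, which contains the
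unknown part of eq. (\ref{vertex}), is common to $X_1$ and $X_3$. Only $Y_1$
distinguishes them, so
\beq
E_1-E_3=N_c\int\frac{d^4p}{(2\pi)^4}\,
\frac{Y_{1\perp}^2-Y_{1\parallel}^2}{(p+Y_0)^2} \ ,
\eeq
where $\perp$ and $\parallel$ refer to the direction of $p$. With $s=p^2$ and
$\chi=-d\ln m/d\ln s$, we have $(p+Y_0)^2=(s+m^2)^2/s$ and
\beq
Y_1=\frac{m^2}{s}\,\bigl[\,w_\perp-(1+2\chi)\,w_\parallel\,\bigr] \ .
\eeq
The angular averages of $w_\perp^2$ and $w_\parallel^2$ are $3w^2/4$ and
$w^2/4$. Therefore
\beq
(\Delta\rho)_{tb}=\frac{N_c}{16\pi^2v^2}\int_0^\infty ds\,
\frac{m^4\,(1-2\chi-2\chi^2)}{(s+m^2)^2} \ .
\label{rho}
\eeq
For a constant mass this is Veltman's result \cite{v77},
$(\Delta\rho)_{hard}=N_cm_t^2/(16\pi^2v^2)$. Dropping the terms in $\chi$ gives
the formula of Ref. \cite{bl}. Those terms are the effect of the dressed
vertices.

To extract $a_\rho$, put $\epsilon=m_0^2/M^2$, $\ell=\ln(1/\epsilon)$, and
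$\Phi=1-2\chi-2\chi^2$. The integral in eq. (\ref{rho}) is
$m_0^2\epsilon\int dx\,h^4\Phi/(x+\epsilon h^2)^2$. Write
$h^4\Phi=1-(1-h^4\Phi)$. For the first term, the identity
$\epsilon\int dx\,(1+2\epsilon hh')/(x+\epsilon h^2)^2=1$ gives
\beq
\epsilon\int_0^\infty\frac{dx}{(x+\epsilon h^2)^2}
=1+2a_{sp}\epsilon+O(\epsilon^2\ell) \ .
\eeq
To this order, this is the factor that converts $m_0^2$ into the pole mass
squared, $m_t^2=m_0^2\,h(-m_t^2/M^2)^2$. In the second term we may replace
$x+\epsilon h^2$ by $x+\epsilon$, with relative error $O(\epsilon)$, since
$1-h^2\le2x$. These errors are uniform in $\sigma_{TC}$ \cite{unif}. Thus
\beq
(\Delta\rho)_{tb}=(\Delta\rho)_{hard}
\Bigl[\,1-a_\rho\frac{m_t^2}{M^2}+O(\epsilon^2\ell)\,\Bigr] \ ,
\eeq
with $a_\rho=\int dx\,(1-h^4\Phi)/(x+\epsilon)^2$. Setting $G=1-h^4$, we have
$1-h^4\Phi=G+xG'/2+2x^2h^2h'^2$. Integrating by parts and dropping terms of
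order $\epsilon\ell$,
\beq
a_\rho=\int_0^\infty dx\left[\frac{(3x+\epsilon)\,G}{2(x+\epsilon)^3}
+2h^2h'^2\right] \ .
\label{arho}
\eeq
Since $G=4a_{sp}x+O(x^2)$, it follows that
\beq
a_\rho=6a_{sp}\ln\frac{M^2}{m_t^2}+O(1) \ .
\label{leadlog}
\eeq

Eq. (\ref{hbounds}) also controls the $O(1)$ term. Let $G_0=1-(1+x)^{-4}$. The
lower bound on $h$ gives $G\le G_0$. The upper bound gives $G\ge a_{sp}G_0$,
because $1-(1-a\lambda)^4$ is concave in $a$ for $\lambda=x/(1+x)$. For small
$\epsilon$,
\beqs
\int_0^\infty\frac{G_0\,dx}{(x+\epsilon)^2} &\simeq&
4\Bigl(\ell-\frac{25}{12}\Bigr) \ , \nonumber\\
\epsilon\int_0^\infty\frac{G_0\,dx}{(x+\epsilon)^3} &\simeq& 2 \ ,
\eeqs
so the first term in eq. (\ref{arho}) equals $6\ell-29/2$ when $G=G_0$. The
second term is nonnegative. It is at most $2\int_0^1h^4\,dh=2/5$, because
$-h'\le h/(1+x)\le h^2$. Hence, for every $\sigma_{TC}\ge0$,
\beq
a_{sp}\Bigl(6\ell-\frac{29}{2}\Bigr)\ \le\ a_\rho\ \le\ 6\ell-\frac{141}{10}\ .
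\label{bounds}
\eeq
The upper bound is attained for $h=1/(1+x)$.

The logarithm can be checked from on-shell couplings. The top quark propagator
has residue $Z=1+2a_{sp}\epsilon$. By eq. (\ref{vertex}), its neutral vector
coupling is unrenormalized and its axial coupling is multiplied by $Z$. The
Gordon identity shows that the $tbW$ coupling is multiplied by
$\sqrt{Z}\,(1-a_{sp}\epsilon/2)$. In the notation of Ref. \cite{lpy}, the
anomalous couplings are therefore
\beq
\kappa_L^{NC}=-\kappa_R^{NC}=2\kappa_L^{CC}=a_{sp}\epsilon \ .
\eeq
That reference gives the fractional change of $\Delta\rho$, to linear order, as
$4(\kappa_R^{NC}-\kappa_L^{NC}+\kappa_L^{CC})\ln(\Lambda^2/m_t^2)$. With cutoff
$\Lambda\sim M$ this is $-6a_{sp}\epsilon\ell$, in agreement with eq.
(\ref{leadlog}). Undressed vertices would give 4 in place of 6.

The logarithm is also independent of the ETC gauge parameter. In an $R_\xi$
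gauge the boson propagator has an extra longitudinal term. The technifermion
equation of motion turns this into a self-energy
$\gamma\cdot(p\pm w)\,\zeta\,\gamma\cdot p$, where $\zeta$ is a constant of
order $m_0/M^2$ for $p\ll M$. This adds $2m_0\zeta p$ to both $X_1$ and $X_3$.
That is a rescaling of $t_R$, which drops out once the result is expressed
through the pole mass. The nonlogarithmic terms in eq. (\ref{bounds}), on the
other hand, belong to the Feynman-gauge kernel (\ref{kernel}).

For $m_t=173$ GeV and $M=4$ TeV, the scale used in Ref. \cite{cs}, we have
$\ell=6.28$, and eq. (\ref{bounds}) becomes
$23.2\,a_{sp}\le a_\rho\le23.6$. Over the range $3/8\le a_{sp}\le1$ of eq.
(\ref{aspmin}), $a_\rho$ thus lies between about 9 and 24. The contribution to
$T=\Delta\rho/\alpha_{em}$ is
\beq
\Delta T_{soft}\simeq-1.2\,a_\rho\frac{m_t^2}{M^2}
\simeq-(0.02\ {\rm to}\ 0.05) \ ,
\eeq
compared with $-0.002$ for $a_\rho=1$. The present uncertainty in $T$ is $0.06$
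when $U=0$ \cite{pdg}. Softness at this scale is not excluded by that
uncertainty, but it can no longer be neglected in a fit.

This result is the softness effect alone. ETC exchange also produces
chirality-conserving vertex corrections and isospin violation among the
technifermions \cite{other}. These can be larger and must be added in any
specific model. Our symmetry argument does not determine $S$, which requires
vertices at nonzero momentum transfer. Nor does it apply to top quark
condensation, where the condensing sector lacks SU(2)$_V$.

We close with a remark on the finiteness of fermion mass corrections noted in
Ref. \cite{cs}. The logarithms in eq. (\ref{asym}) do not affect this property,
but condition (i) is important for it. A heavy elementary scalar doublet coupled
to both SM fermions and technifermions \cite{btc} generates the same
mass-producing four-fermion operators at low energy. Its induced vacuum
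expectation value, however, enters the OPE with dimension one, and the mass then
runs only logarithmically. The power law thus depends on the ultraviolet field
content and cannot be inferred from the four-fermion operators alone.

In summary, the tail of a dynamically generated mass is fixed, channel by
channel, by eq. (\ref{master}). It becomes independent of generation in
vectorial ETC multiplets, and in repulsive channels it enforces the sum rule
(\ref{sumrule}) and a change of sign. For a top quark mass due to ETC exchange,
the effect of the running on $\rho$ is given by eq. (\ref{rho}). It is
logarithmically enhanced and lies within the bounds (\ref{bounds}).

\begin{thebibliography}{99}
\bibitem{inst}
Small instantons violate these fermion numbers, but their contributions to the
coefficients carry a further factor $(\mu_0/p)^b$. They cannot lower the
operator dimension, since by (i) and (ii) no scalar operator of dimension less
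than three carries weak isospin.
\bibitem{unif}
The $n$th derivatives of $1/(q^2+M^2)$ are bounded by a constant times
$M^{-n}/(q^2+M^2)$, also for $|{\rm Im}\,q|<M/2$. Since $\sigma_{TC}\ge0$, eq.
(\ref{kernel}) then bounds $h'$ and $h''$ by constants independent of
$\sigma_{TC}$.
\end{thebibliography}

\end{document}
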